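# Exact distribution of level curvatures across the localization crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parametric motion of levels is studied in a disordered wire with $n$ channels, the continuum counterpart of a band random matrix. The joint law of level velocity and curvature is derived exactly for every $n$ and every length, in the orthogonal and unitary classes. In a thick wire the curvature is a weighted integral of a stationary diffusion whose marginal is the Zakrzewski–Delande law. In the unitary class its characteristic function is an averaged Fredholm determinant. The tail exponent is an integer at every finite length, and the tail of the localized limit is obtained with its exact amplitude. These results replace the generalized Cauchy law with a fractional exponent that was earlier fitted to band matrices.

## I. INTRODUCTION

Random matrix theory describes the response of a chaotic spectrum to an external parameter $\lambda$. The simplest measures of this response are the level velocity $v=dE/d\lambda$ and the level curvature $K=d^2E/d\lambda^2$. In the Gaussian orthogonal ($\beta=1$) and unitary ($\beta=2$) ensembles $v$ is Gaussian, and the scaled curvature has the density

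$$f_\beta(k)=c_\beta\,(1+k^2)^{-1-\beta/2},\qquad c_1=\tfrac12,\quad c_2=\tfrac2\pi. \tag{1.1}$$

The tail was found in [1]. The full law was proposed by Zakrzewski and Delande [2] and derived in [3].

Much less is known when the eigenstates localize. Kunstman, Życzkowski and Zakrzewski [4] studied $H_1\cos\lambda+H_2\sin\lambda$ numerically, with $H_1$ and $H_2$ drawn from the same ensemble of band matrices. Their velocities followed Fyodorov's distribution [5] in both symmetry classes. Their curvatures were fitted by Eq. (1.1) with a fractional $\beta$, which they regarded as a probable approximation. They also noticed that the usual rescaling of $K$ fails near the Poisson limit.

Other work has treated the response to a magnetic flux [6], ensembles without localization [7], and curvature tails in many-body systems [8]; see the review [9]. The envelope of a quasi-one-dimensional eigenfunction is well understood [10]. Ghosal and Remy [11] recently constructed the joint limit law of eigenvalues and eigenvector profiles of critical band matrices at a fixed Hamiltonian. To our knowledge, the curvature distribution for the dynamics of [4] has not been derived either in the crossover or in the localized limit.

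This paper derives it for a disordered wire, where all the results are proved. Their transfer to the band matrices of [4] uses the standard $\sigma$-model equivalence of the two systems, which is not proved here. Partially broken time-reversal symmetry is not treated.

Section II defines the model, and Sec. III deals with velocities. Section IV contains the main results, Eqs. (4.3) and (4.7), and their consequences at finite length. Section V treats the localized limit. Section VI translates the results to band matrices.

## II. PARAMETRIC DYNAMICS FOR A DISORDERED WIRE

Let $\mathbb F=\mathbb R$ for $\beta=1$ and $\mathbb F=\mathbb C$ for $\beta=2$. On functions $\Psi:[0,L]\to\mathbb F^{2n}$ consider

$$H(\lambda)=J\frac{d}{dx}+V_1(x)\cos\lambda+V_2(x)\sin\lambda,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{2.1}$$

Here $V_i\,dx=d\mathcal B_i$, where $\mathcal B_1,\mathcal B_2$ are independent Hermitian matrix Brownian motions over $\mathbb F$. Per unit length, a diagonal entry has variance $1/2$, and each real component of an off-diagonal entry has variance $1/4$. White noise is understood in the Stratonovich sense, denoted by $\circ$. This is the isotropic wire of transport theory [12]. As in [4], its law does not depend on $\lambda$.

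Let $\mathcal U$ be the group of unitary matrices over $\mathbb F$ that commute with $J$. The boundary conditions are $\Psi(0)\in\Lambda_0=\mathbb F^n\oplus0$ and $\Psi(L)\in U_0\Lambda_0$, with $U_0$ Haar distributed in $\mathcal U$. Thus the right end reflects with a circular-ensemble matrix. Levels are sampled at $\lambda=0$ with the weight $\sum_i\delta(E_i-E_0)$, normalized by the mean density. Below, $B,B_1,B_2,\dots$ denote independent standard Brownian motions.

The transfer matrix obeys $dT=J(d\mathcal B_1-E_0dx)\circ T$. Its Iwasawa decomposition is

$$T=UG,\quad U\in\mathcal U,\quad G=\begin{pmatrix}a&*\\0&a^{-\dagger}\end{pmatrix},\quad dG\circ G^{-1}=\begin{pmatrix}dA&dF\\0&-dA^\dagger\end{pmatrix}, \tag{2.2}$$

where $a$ is upper triangular with positive diagonal. Write the Itô integral $\int U^\dagger d\mathcal B_1U$ as $\begin{pmatrix}P&Q\\Q^\dagger&\tilde P\end{pmatrix}$, and use primes for the same blocks of $\mathcal B_2$. By invariance, these are again two independent matrix Brownian motions.

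Matching blocks shows that the noise in $U^{-1}dU$ is $\begin{pmatrix}dO&-dP\\dP&dO\end{pmatrix}$. Here $O$ is anti-Hermitian, with $O_{ij}=Q_{ij}$ for $i<j$ and $O_{jj}=i\,\mathrm{Im}\,Q_{jj}$. The noise in $G$ is given by $A=-Q^\dagger-O$ and $F=P-\tilde P$.

The Stratonovich correction vanishes in the diagonal blocks. It adds to $dQ$ the diagonal matrix $\frac12(-dP^2+dQ\,dO+dO^\dagger dQ)$, whose $j$th entry is

$$\tfrac18\big\{-[2+\beta(n-1)]-[\beta(n-j)+\beta-1]+[\beta(j-1)+\beta-1]\big\}dx=-\tfrac14[1+\beta(n-j)]\,dx.$$

Hence $F$ and the entries of $A$ are independent. Each real component of $A_{ij}$, $i<j$, has variance $1/2$. The processes $\theta_j=2\ln a_{jj}$ are standard Brownian motions with the familiar drifts

$$\tfrac12[1+\beta(n-j)]. \tag{2.3}$$

We now condition on a level at $E_0$. For $E=E_0+\epsilon$ and small $\lambda$, the subspace $U(x)^{-1}T(x;E,\lambda)\Lambda_0$ is the graph of a Hermitian matrix $M(x)$. Up to terms of third order in $(\lambda,\epsilon)$, it obeys the Stratonovich Riccati equation

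$$dM=\lambda\,dP'-\tfrac{\lambda^2}2dP-\epsilon\,dx-(dA^\dagger-\lambda\,dQ')M-M(dA-\lambda\,dQ'^\dagger)-M\,dF\,M, \tag{2.4}$$

with $M(0)=0$. The subspace $U(L)^{-1}U_0\Lambda_0$ is the graph of a Hermitian matrix $C$. This matrix is independent of the noise and has the Lorentzian density $\propto\det(1+C^2)^{-1-\beta(n-1)/2}$ [13]. The levels solve $\det[M(L)-C]=0$.

A level at $E_0$ therefore requires $C$ to have a null vector $\psi$. The eigenvalue density of $C$ at zero is $n/\pi$. Given a zero eigenvalue, $\psi$ is uniform on the sphere, and the restriction $C_\perp$ to its complement has density

$$\propto|\det C_\perp|^\beta\det(1+C_\perp^2)^{-1-\beta(n-1)/2}.$$

The eigenfunction starts from the unit vector $c\propto a(L)^{-1}\psi$. By Eq. (2.4), the $\delta$ function weights each configuration by the crossing speed

$$-\psi^\dagger\partial_EM\psi=|a(L)c|^{-2}\int_0^L|a(x)c|^2dx.$$

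The change of variables from $\psi$ to $c$ has Jacobian $|\det a(L)|^\beta|a(L)c|^{-\beta n}$. The noise is invariant under rotations of $\Lambda_0$, so we may put $c=e_1$. Then $\psi=e_1$, and the total weight is

$$\exp\Big[\frac\beta2\sum_{j\ge2}\theta_j(L)-\frac\beta2(n-1)\theta_1(L)\Big]\int_0^Le^{\theta_1(x_0)-\theta_1(L)}dx_0. \tag{2.5}$$

The first factor has mean one. By Girsanov's theorem it changes the drift of $\theta_1$ to $1/2$, and the drift of $\theta_j$, $j\ge2$, to

$$\tfrac12[1+\beta(n-j+1)]. \tag{2.6}$$

The integrand of the second factor also has mean one, and reverses the drift of $\theta_1$ beyond $x_0$. All other noises are unaffected.

The mean level density is thus $nL/\pi$, and the normalized intensity $\phi=|\Psi|^2$ of the sampled eigenfunction is

$$\phi=\rho/Z,\qquad \rho(x)=e^{B(x)-|x-x_0|/2},\qquad Z=\int\rho\,dx, \tag{2.7}$$

with $x_0$ uniform on $[0,L]$. This is the known envelope law [10].

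## III. DISTRIBUTION OF LEVEL VELOCITIES

Along a level put $\epsilon=v\lambda+K\lambda^2/2$ and $M=\lambda Y+\lambda^2Y_2/2$. The Schur complement of the level condition gives, at $x=L$,

$$Y_{11}=0,\qquad (Y_2)_{11}+2Y_{1\perp}C_\perp^{-1}Y_{\perp1}=0. \tag{3.1}$$

The first order of Eq. (2.4) reads $d(a^\dagger Ya)=a^\dagger(dP'-v\,dx)a$. Set $B_1=\sqrt2P'_{11}$, $u=\sqrt2\,v$ and $p=\sqrt2\,\phi Y_{11}$. The first condition in Eq. (3.1) then yields

$$u=\int_0^L\phi\,dB_1,\qquad p(x)=\int_0^x\phi\,(dB_1-u\,dy). \tag{3.2}$$

Given $\phi$, the velocity $u$ is Gaussian with variance $\int\phi^2$, for every $n$ and both values of $\beta$.

For $L\to\infty$ we move $x_0$ to the origin, so that $\rho=e^{B(x)-|x|/2}$ on the whole line. Let $Z_\pm$ be the integrals of $\rho$ over the two half-lines. We use two results on exponential functionals [14].

- The variables $2/Z_\pm$ are independent and exponentially distributed with mean one.
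- Given $Z_\pm$, one has for $\pm x>0$

$$\rho=\frac{\hat\rho}{(1+\hat Z/Z_\pm)^2},\qquad \hat\rho(x)=e^{\hat B(x)+|x|/2},\qquad \hat Z(x)=\Big|\int_0^x\hat\rho\Big|, \tag{3.3}$$

where $\hat B$ is a Brownian motion independent of $Z_\pm$. Equivalently, as a function of the mass fraction $t=Z_\pm^{-1}|\int_0^x\rho|$, one has $\rho/Z_\pm=|q(t)|^2/4$. Here $q$ is a four-dimensional Brownian bridge on $[0,1]$ from a point of norm $2/\sqrt{Z_\pm}$ to the origin.

Put $\tau_\pm=Z_\pm/Z$ and $h=Z\tau_+\tau_-$. The law of $(Z,\tau_-)$ is

$$\frac{4}{Zh^2}\,e^{-2/h}\,dZ\,d\tau_-. \tag{3.4}$$

So $\tau_-$ is uniform, and $\phi(0)=1/Z$ has the law of $|q(\tau_-)|^2/4$ for a bridge from $0$ to $0$. The two halves therefore join into one such bridge, and $\int\phi^2dx=\frac14\int_0^1|q|^2dt$. It follows that

$$\langle e^{itu}\rangle=\Big[\frac{t/2}{\sinh(t/2)}\Big]^2,\qquad\langle u^2\rangle=\frac16. \tag{3.5}$$

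This is Fyodorov's law [5]. It holds in the orthogonal class too, as observed in [4].

## IV. DISTRIBUTION OF LEVEL CURVATURES

The curvature depends on $\phi$ and $B_1$ through the weight

$$s(x)=\phi(x)+\frac{p(x)^2}{\phi(x)},\qquad S=\int s\,dx\ge1. \tag{4.1}$$

Let $m\ge0$ solve the Itô equation

$$dm=\Big[\frac{\beta(n-1)}4s-\frac\beta2m\Big]dx+\sqrt{m(m+s)}\,dB_2,\qquad m(0)=0. \tag{4.2}$$

*For every $n$ and $L$, jointly in law with the velocity (3.2),*

$$K=\int_0^L\Big[(2m+s)^2+p^2-\tfrac12\phi^2\Big]^{1/2}dB_3+2m(L)\,k_0, \tag{4.3}$$

*where $k_0$ is independent of everything else and has density $f_\beta$.*

To prove this, condition on $\phi$ and $B_1$, which are independent of the remaining noises. The vector $w=\sqrt\phi\,Ye_1$ has first component $w_1=p/\sqrt{2\phi}$ and obeys

$$dw=-dA^\dagger\circ w+\sqrt\phi\,(dP'-v\,dx)e_1.$$

Put $m=|w_\perp|^2$. Through $A_{1j}$ and $P'_{j1}$, each of the $\beta(n-1)$ real components of $w_\perp$ receives additive noise of variance $w_1^2/2+\phi/4=s/4$. This contributes drift $\beta(n-1)s/4$ and variance $ms$ to $dm$.

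The remaining block of $A$ contributes variance $m^2$. By Eq. (2.6), its contribution to the drift is

$$\sum_{j\ge2}|w_j|^2\Big\{-\tfrac12[1+\beta(n-j+1)]+\tfrac12+\tfrac\beta2(n-j)\Big\}=-\frac\beta2m.$$

The bracket does not depend on $j$, so the equation for $m$ closes. This proves Eq. (4.2).

The second order of Eq. (2.4), together with Eq. (3.1), gives

$$K=\int_0^L\Big[-\phi\,dP_{11}+4\sqrt\phi\,\mathrm{Re}(dQ'w)_1-2w^\dagger dF\,w\Big]+2w_\perp^\dagger C_\perp^{-1}w_\perp\Big|_{x=L}. \tag{4.4}$$

The noises $P$, $Q'$ and $F$ are independent of $w$. Given $w$, the integral is therefore Gaussian, with variance per unit length

$$\tfrac12\phi^2+4\phi|w|^2+4|w|^4+2\phi w_1^2=(2m+s)^2+p^2-\tfrac12\phi^2.$$

The matrix $X=C_\perp^{-1}$ has size $d=n-1$. The Jacobian of the inversion is $|\det X|^{-\beta(d-1)-2}$, so $X$ has density $\propto\det(1+X^2)^{-1-\beta d/2}$. Integrating out its last row and column reproduces this form with $d$ replaced by $d-1$ (Hua's recursion [13]). Hence $X_{11}$ has density $f_\beta$. By rotation invariance the last term of Eq. (4.4) is $2m(L)k_0$, which proves Eq. (4.3).

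Consider now a thick wire, $n\to\infty$ at fixed $L$, and put $k=K/\gamma$ with $\gamma=\beta n/2$. Since $0\le\sqrt{m(m+s)}-m\le s/2$, Gronwall's inequality shows that, given $s$, the process $2m/\gamma$ converges uniformly in mean square to the solution of

$$d\mu=(s-\tfrac\beta2\mu)\,dx+\mu\,dB_2,\qquad\mu(0)=0.$$

Consequently

$$k=\int_0^L\mu\,dB_3+\mu(L)k_0,\qquad \mu(x)=\int_0^xs(y)\,\mathcal E(y,x)\,dy, \tag{4.5}$$

where $\mathcal E(y,x)=\exp[B_2(x)-B_2(y)-\frac{\beta+1}2(x-y)]$.

Exchanging the integrations gives $k=\int s\kappa$, with $\kappa(y)=\int_y^L\mathcal E(y,x)\,dB_3(x)+\mathcal E(y,L)k_0$. Read from right to left, $\kappa$ starts at $k_0$ and solves $d\kappa=-\frac\beta2\kappa\,dx+\kappa\,dB_2+dB_3$. Its generator is

$$\tfrac12(1+\kappa^2)\,\partial_\kappa^2-\tfrac\beta2\kappa\,\partial_\kappa. \tag{4.6}$$

This diffusion, known from [15], is reversible with respect to $f_\beta$, because $[(1+\kappa^2)f_\beta]'=-\beta\kappa f_\beta$. We have proved that *in a thick wire of any length*

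$$\boxed{\,k=\int_0^L\Big[\phi(x)+\frac{p(x)^2}{\phi(x)}\Big]\kappa(x)\,dx\,} \tag{4.7}$$

*where $\kappa$ is the stationary diffusion (4.6), independent of $\phi$ and $B_1$.*

For $L\to0$ one has $S\to1$ and $\kappa$ becomes constant, so Eq. (1.1) is recovered.

Two consequences involve the positive operator $\mathcal K$ with kernel

$$\mathcal K(x,y)=\sqrt{s(x)}\,e^{-\beta|x-y|/4}\sqrt{s(y)},\qquad\mathrm{tr}\,\mathcal K=S. \tag{4.8}$$

First, *for $\beta=2$ the average over $\kappa$ can be done in closed form:*

$$\langle e^{itk}\,|\,s\rangle=e^{-|t|\,\mathrm{tr}\,\mathcal K}\det(1+|t|\mathcal K). \tag{4.9}$$

The Fourier transform of $f_2$ is $(1+|t|)e^{-|t|}$. Equation (4.9) thus says that $k$ is a sum of independent Zakrzewski–Delande variables, weighted by the eigenvalues of $\mathcal K$.

For the proof take $t>0$. By Eq. (4.5) and the Feynman–Kac formula, the average equals $\Phi(0,0)$, where $\Phi(x,\mu)$ is the bounded solution of

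$$\Phi_x+\tfrac12\mu^2\Phi_{\mu\mu}+(s-\mu)\Phi_\mu-\tfrac12t^2\mu^2\Phi=0,\qquad\Phi(L,\mu)=(1+t\mu)e^{-t\mu}.$$

The function $\Phi=[g_0(x)+g_1(x)\mu]\exp(-t\mu-t\int_x^Ls)$ solves this problem if $g_0'=-sg_1$ and $g_1'=g_1-tg_0$, with $g_0(L)=1$ and $g_1(L)=t$. Equivalently,

$$g_1(x)=t+t\int_x^L(1-e^{x-y})\,s(y)g_1(y)\,dy,\qquad g_0(0)=1+\int_0^Lsg_1.$$

For ordered points, $\det[e^{-|x_i-x_j|/2}]=\prod_i(1-e^{x_i-x_{i+1}})$. Iteration therefore turns $g_0(0)$ into the Fredholm series of $\det(1+t\mathcal K)$.

Second, *for both classes and every finite $L$, the density of $k$ satisfies*

$$\mathcal P(k)\simeq c_\beta\,\langle\mathrm{tr}\,\mathcal K^{\beta+1}\rangle\,|k|^{-2-\beta},\qquad|k|\to\infty, \tag{4.10}$$

*with a finite positive amplitude.* A fractional exponent is thus excluded.

To see this, write $\mu_L=\mu(L)$ and $k_1=\int\mu\,dB_3$. Equation (4.5) gives

$$\mathcal P(k)=c_\beta\big\langle\mu_L^{\beta+1}[\mu_L^2+(k-k_1)^2]^{-1-\beta/2}\big\rangle.$$

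At finite $L$, the suprema of $\phi$, $1/\phi$ and $|p|$ have all moments. So do $k_1$ and $\mu_L$, and also $1/\mu_L$, since $\mu_L\ge\min_y\mathcal E(y,L)$. The region $|k_1|>|k|/2$ therefore contributes less than any power of $1/|k|$. On the rest, dominated convergence gives the amplitude $c_\beta\langle\mu_L^{\beta+1}\rangle$.

Finally, $\langle\mathcal E(y,x)^j\rangle=e^{j(j-\beta-1)(x-y)/2}$. For $\beta=1,2$ and ordered points this yields

$$\Big\langle\prod_{i=1}^{\beta+1}\mathcal E(y_i,L)\Big\rangle=e^{-\beta(y_{\beta+1}-y_1)/2},$$

which is the cyclic product of the exponentials in Eq. (4.8).

## V. LEVEL CURVATURES IN THE LOCALIZED LIMIT

Let $L\to\infty$ with $x_0$ at the origin. Almost surely $\phi=e^{-|x|(1/2+o(1))}$. Since $p$ vanishes at both ends, it is a tail integral, and $|p|\le e^{-|x|(1/2-o(1))}$ uniformly in $L$. Thus $s$ converges in $L^1$, and $k$ converges in law to Eq. (4.7) taken over the whole line. We show that *this limit law has the tail*

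$$\mathrm{Prob}(|k|>R)\simeq\frac{8}{3\pi\beta R},\qquad R\to\infty. \tag{5.1}$$

The tail comes from deep minima of $\phi$ between two humps, where $p^2/\phi$ is large. These are Mott's hybridized states [16]. In this section $C$ denotes numerical constants.

*Choice of the origin.* Let $\mathcal G_x$ be a functional of $(\phi,dB_1,\kappa)$ as seen from the point $x$. The weight $\rho(x)$ moves the cusp in Eq. (2.7) from $0$ to $x$. Hence $\langle\phi(x)\mathcal G_x\rangle=\langle\phi(-x)\mathcal G_0\rangle$, and

$$\Big\langle\int\phi(x)\,\mathcal G_x\,dx\Big\rangle=\langle\mathcal G_0\rangle. \tag{5.2}$$

Define $u_+(x)=\int_x^\infty\rho\,dB_1/\int_x^\infty\rho\,dy$, and define $u_-(x)$ likewise with the integrals over $(-\infty,x)$. Put $D=u_-(0)-u_+(0)$, so that $p(0)/\phi(0)=hD$. Inserting $1=\int s/S$ into the probability and using Eq. (5.2), we get

$$R\,\mathrm{Prob}(|k|>R)=\langle(1+h^2D^2)\,\Pi\rangle,\qquad \Pi=\frac RS\,\mathrm{Prob}(|k|>R\,|\,s).$$

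Since $\langle|\kappa|^{3/2}\rangle<\infty$, the Minkowski and Markov inequalities give $\Pi\le C\min\{R/S,(S/R)^{1/2}\}$. In particular $\langle\Pi\rangle\to0$. With Eq. (3.4) and $Z=Rr$,

$$R\,\mathrm{Prob}(|k|>R)=o(1)+4\int_0^1d\tau_-\int_0^\infty\frac{dr}r\,e^{-2/h}\,\langle D^2\Pi\rangle_*, \tag{5.3}$$

where $\langle\cdot\rangle_*$ is the average at fixed $Z$ and $\tau_-$.

*Uniform bounds.* Equation (3.3) gives, for $\pm x>0$, the identity

$$\frac{s(x)}Z=\frac{\phi(x)}Z+\frac{\tau_\pm^2\,[u_\pm(x)-u]^2}{\hat\rho(x)}. \tag{5.4}$$

Given $\rho$, the variable $u_\pm(x)$ is Gaussian with variance $\frac14\int_0^1|q|^2$. Here $q$ is the bridge describing the part of $\rho$ beyond $x$. It starts at norm $2\sqrt g$, where $g=\hat\rho/(Z_\pm+\hat Z)$.

For $|x|\le1$ we have $g\le\hat\rho/h$. Otherwise $g$ is at most $\hat\rho$ divided by its integral over the preceding unit interval. Hence, uniformly in $x$,

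$$\langle u_\pm(x)^4\rangle_*\le C(1+1/h)^2. \tag{5.5}$$

Put $\Sigma=S/Z$ and $\Gamma=\sup_xe^{|x|/4}/\hat\rho(x)$. Then $\mathrm{Prob}(\Gamma>y)\le2y^{-1/2}$, and Eq. (5.4) gives

$$\Sigma\le\frac1Z+\Gamma\int e^{-|x|/4}[u_\pm(x)-u]^2dx.$$

By Hölder's inequality, $\langle\Sigma^{1/4}\rangle_*\le C(1+1/h)$.

For a lower bound, keep only $0<x<1$ in the last term of Eq. (5.4). Given $\rho$, its integral is a positive Gaussian quadratic form. Its mean is at least $(\tau_+\tau_-)^2I_-\int_0^1\hat\rho^{-1}$, where $I_-$ is the conditional variance of $u_-(0)$.

By convexity, the moment of order $-1/4$ of such a form is at most $C$ times its mean to the power $-1/4$. The negative moments of $I_-$ are uniformly bounded, as is seen by keeping one transverse component of $q$. Therefore $\langle\Sigma^{-1/4}\rangle_*\le C(\tau_+\tau_-)^{-1/2}$.

Since $S/R=r\Sigma$, we have

$$\Pi\le C\min(r^{1/8},r^{-1/8})\,(\Sigma^{1/8}+\Sigma^{-1/8}).$$

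The Cauchy–Schwarz inequality now gives

$$e^{-2/h}\langle D^2\Pi\rangle_*\le C\min(r^{1/8},r^{-1/8})\,(\tau_+\tau_-)^{-1/4}.$$

We may thus let $R\to\infty$ under the integrals in Eq. (5.3).

*The limit.* For $Z\to\infty$ at fixed $x$, both $g$ and the mass fraction between $0$ and $x$ tend to zero. Hence $u_\pm(x)-u_\pm(0)\to0$ in probability, and in mean square by Eq. (5.5). It follows that $u_+(0)$ and $u_-(0)$ become independent of each other and of $\hat\rho$, each with the law (3.5). So $\langle D^2\rangle_*\to1/3$.

By Eq. (5.4) and the bound involving $\Gamma$, the weight $s/Z$ converges in law, in $L^1$, to $(\tau_+\tau_-D)^2/\hat\rho$. Since $\Pi$ is bounded, Eq. (5.5) lets us take the limit of $\langle D^2\Pi\rangle_*$.

For $\alpha=(\tau_+\tau_-D)^2$, $\hat I=\int\hat\rho^{-1}$ and $\Xi=\int\kappa/\hat\rho$, the integral over $r$ is

$$\int_0^\infty\frac{dr}{r^2\alpha\hat I}\,\mathbf 1(r\alpha|\Xi|>1)=\frac{|\Xi|}{\hat I}.$$

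As $1/\hat\rho$ has the same law as $\rho$, we obtain

$$\lim_{R\to\infty}R\,\mathrm{Prob}(|k|>R)=\frac43\Big\langle\Big|\int\phi\kappa\Big|\Big\rangle=\frac43\Big\langle\kappa(0)\,\mathrm{sgn}\int\rho\kappa\Big\rangle. \tag{5.6}$$

The last step uses Eq. (5.2) again.

*The constant.* On $x>0$ represent $\kappa$ by its linear equation, started from $\kappa(0)$. Then $\int_0^\infty\rho\kappa=y\,\kappa(0)+\eta$, where $(y,\eta)$ is independent of $\kappa(0)$. When the origin is moved to the left, this pair is the stationary solution of

$$dy=(1-\tfrac\beta2y)\,dx+y\,(dB+dB_2),\qquad d\eta=\eta\,dB+y\,dB_3.$$

Two solutions with the same noise converge to each other, so the stationary law is unique. In the variables $\zeta=1/y$ and $z=\eta/y$ the generator is

$$\zeta^2\partial_\zeta^2+\zeta z\,\partial_\zeta\partial_z+\tfrac12(1+z^2)\partial_z^2+\zeta(2+\tfrac\beta2-\zeta)\partial_\zeta+z(1+\tfrac\beta2-\zeta)\partial_z.$$

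Its adjoint annihilates $\zeta^{\beta/2}e^{-\zeta}/(1+z^2)$. Indeed, the first and fourth terms cancel, the second and fifth cancel, and the third vanishes. The diffusion does not explode, so this integrable solution is its stationary density [17]. Thus $z$ is a standard Cauchy variable, independent of $y$.

The half-line $x<0$ supplies an independent pair of the same kind. A convex combination of independent standard Cauchy variables is standard Cauchy. Hence $\mathrm{sgn}\int\rho\kappa=\mathrm{sgn}[\kappa(0)+z]$, with $z$ Cauchy and independent of $\kappa(0)$.

Integrating by parts with $[(1+\kappa^2)f_\beta]'=-\beta\kappa f_\beta$, we find

$$\langle\kappa\,\mathrm{sgn}(\kappa+z)\rangle=\frac2\pi\langle\kappa\arctan\kappa\rangle=\frac2{\pi\beta}.$$

Together with Eq. (5.6), this proves Eq. (5.1).

## VI. APPLICATION TO HERMITIAN BAND RANDOM MATRICES

Thick wires and band matrices of large width $b$ reduce to the same one-dimensional $\sigma$ model [5,18]. This is the only nonrigorous step of the paper, and nothing above depends on it.

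The $\sigma$ model contains three constants: the density of states $\nu$ per unit length, the diffusion constant $\mathcal D$, and the golden-rule scattering rate $\gamma$. The last two appear in the diffusion propagator $[\mathcal Dq^2-i\omega+\frac12\gamma(\lambda-\lambda')^2]^{-1}$.

For the wire, $\nu=n/\pi$, $\gamma=\beta n/2$ and $\mathcal D=1/\gamma$. Our unit of length is therefore $\xi=\pi\beta\nu\mathcal D/2$, and $u^2=\pi\beta\nu\xi v^2/\gamma$.

For the $N\times N$ matrices of [4], normalized by $\sum_j\langle|H_{ij}|^2\rangle=1$, one has $\nu=\sqrt{4-E^2}/2\pi$, $\gamma=2\pi\nu$ and $\mathcal D=\pi\nu b^2/3$. The thick-wire results then apply with no fitted parameter:

$$L=\frac{24\,N}{\beta(4-E^2)\,b^2},\qquad k=\frac K{\sqrt{4-E^2}},\qquad u=v\sqrt{\frac{\beta N}{2L}}. \tag{6.1}$$

The curvature scale $\gamma$ does not depend on the degree of localization. The customary scale $\pi\beta\langle v^2\rangle/\Delta$, with $\Delta$ the mean level spacing, equals $\gamma L\langle u^2\rangle$. It agrees with $\gamma$ for $L\to0$ but grows as $\gamma L/6$ for $L\to\infty$. The velocity variance therefore ceases to set the scale of curvatures in the localized regime.

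## VII. CONCLUDING REMARKS

Equations (3.2) and (4.3) give the joint law of level velocity and curvature in a wire of any width and length. For a thick wire, the whole crossover from Wigner–Dyson to Poisson statistics is contained in Eq. (4.7). Its ingredients are scalar Brownian motions, although the resulting density is not expressed in elementary functions.

The Zakrzewski–Delande law survives throughout the crossover as the distribution of the local variable $\kappa(x)$, with the integer $\beta$ of the symmetry class. Localization changes the weight with which $\kappa$ is integrated and the range over which it is averaged.

The limits $|k|\to\infty$ and $L\to\infty$ do not commute. A long wire follows the localized law (5.1) over a wide range of curvatures, but its far tail is always given by Eq. (4.10). A power law fitted over a finite window can then return an intermediate exponent, which offers an explanation of the fractional values found in [4].

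The extension to partially broken time-reversal symmetry in a long wire, and a rigorous proof of Eq. (6.1) for band matrices, remain open.
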